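\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{A short proof of the Bollob\'as--Thomason conjecture\\
for 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haslegrave proved that the vertices of every 3-uniform hypergraph with $m$
edges can be partitioned into three classes, each meeting at least $3m/5$
edges. We give a self-contained proof, about a page long, that treats all $m$
at once. It uses no auxiliary partition theorem, no rounding and no check of
small values of $m$. A separate short argument extends the theorem to weighted
hypergraphs, for which the known constant was $5/9$.
\end{abstract}

\section{Introduction}

Bollob\'as and Thomason (see \cite{BRT,BS}) conjectured that every $r$-uniform
hypergraph with $m$ edges has a vertex partition into $r$ classes, each meeting
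at least $rm/(2r-1)$ edges. Haslegrave proved the case $r=3$.

\begin{theorem}[Haslegrave \cite{H12}]\label{main}
The vertex set of every 3-uniform hypergraph with $m$ edges can be partitioned
into three classes, each meeting at least $3m/5$ edges.
\end{theorem}

The constant is best possible. In the complete 3-uniform hypergraph on five
vertices, some class has at most one vertex and so meets at most six of the ten
edges.

\paragraph{Previous work.}
To our knowledge, the proof in \cite{H12} is the only previous proof of
Theorem~\ref{main}; we describe its arXiv version. It starts from an extremal
partition and shrinks two of the classes. It then proves a separate
bipartition theorem for multigraphs with special vertices, and combines this
with estimates involving $\lceil 3m/5\rceil$ to bound the sizes of the two
classes. That settles $m\ge25$. The range $m\le24$ needs a further analysis,
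with special arguments for $m=7$, $12$ and $17$.

A later paper of Haslegrave \cite{H14} allows repeated edges, and obtains the
constant $5/9$ for $r=3$ and $r/(3r-4)$ for $r\ge4$. Lin and Zeng \cite{LZ}
recently obtained $(11-\sqrt{13})/18\approx0.41$ for weighted hypergraphs and
all $r$. For 3-uniform hypergraphs without repeated edges, Ma and Yu \cite{MY}
proved the asymptotic bound $0.65m-o(m)$. Spink and Tiba \cite{ST} improved it,
with computer assistance, to the asymptotically optimal $19m/27-O(m^{6/7})$.
These two results imply Theorem~\ref{main} only for large $m$.

\paragraph{What is new.}
Section~\ref{sec:proof} is a complete proof of Theorem~\ref{main} and quotes no
other result. Its opening, Steps 1 and 2, is a condensed form of Haslegrave's
argument \cite{H12,H14} and produces a class with exactly two vertices. The new
idea, in Step 3, is to separate these two vertices and share the deficient
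class between them. (This uses a maximal set meeting too few edges, a device
that also appears in \cite{BS}.) The result is a single inequality,
\eqref{key}. Together with the few lines of Step 4, it replaces the bipartition
theorem, the rounding estimates and all the small cases.

The proof uses the absence of repeated edges only in its last paragraph.
Replacing that paragraph gives the following extension, which appears to be
new. It raises the constant $5/9$ of \cite{H14} to the optimal value.

\begin{theorem}\label{weighted}
Suppose the edges of a finite 3-uniform hypergraph have nonnegative real
weights with sum $m$. Then its vertex set can be partitioned into three
classes, each meeting edges of total weight at least $3m/5$.
\end{theorem}

Theorem~\ref{weighted} is proved in Section~\ref{sec:weights}, which is not
needed for Theorem~\ref{main}.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

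For a set $S$ of vertices, let $d(S)$ be the number of edges meeting $S$, and
let $q(S)$ be the number of edges with at least two vertices in $S$. Call $S$
\emph{good} if $d(S)\ge3m/5$, and \emph{bad} otherwise. Write $S+v$ for
$S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. We may assume $m>0$. Suppose, for
a contradiction, that there is no partition into three good sets.

\paragraph{Step 1: an extremal partition.}
Given a partition $(A,B,C)$, let $H$ be the set of edges that miss $C$, and let
$h=m-d(C)$ be their number. For $v\in A\cup B$, let $g(v)$ be the number of
edges of $H$ containing $v$. Let $p(v)$ be the number of edges of the whole
hypergraph that meet the class of $v$ in $v$ alone. Write $g(S)$ and $p(S)$ for
the sums of these quantities over $v\in S$. Each edge of $H$ has three vertices
in $A\cup B$, two of which lie in the same class, so
\begin{equation}\label{count}
g(A)+g(B)=3h,\qquad q(A)+q(B)\ge h.
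\end{equation}

Choose the partition to maximise $d(A)+d(B)+d(C)$, and name the classes so that
$C$ is bad. Moving $v$ into $C$ changes this sum by $g(v)-p(v)$. Hence
\begin{equation}\label{opt}
h>2m/5,\qquad p(v)\ge g(v)\quad\text{for all }v\in A\cup B.
\end{equation}
Therefore $d(A)+d(B)=q(A)+p(A)+q(B)+p(B)\ge4h>8m/5$. As $d(A),d(B)\le m$, both
$A$ and $B$ are good.

Now move vertices into $C$, one at a time, for as long as this can be done
keeping $A$ and $B$ good. By assumption, $C$ stays bad. For a vertex that
remains in $A\cup B$, the value of $p$ cannot decrease and the value of $g$
cannot increase. So \eqref{count} and \eqref{opt} hold for the final partition,
to which all notation now refers. For all $a\in A$ and $b\in B$, the sets $A-a$
and $B-b$ are bad. Since $d(A-a)=q(A)+p(A-a)$, and likewise for $B$, we get
\begin{equation}\label{min}
q(A)+g(A-a)<3m/5,\qquad q(B)+g(B-b)<3m/5.
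\end{equation}

\paragraph{Step 2: one class is a pair.}
We may assume $1\le|A|\le|B|$. If $|A|\ge3$, take $a\in A$ and $b\in B$ with the
least values of $g$ and add the inequalities \eqref{min}. By \eqref{count} this
gives $h+\frac23\cdot3h<6m/5$, contrary to \eqref{opt}. If $|A|=1$, then every
edge of $H$ has at least two vertices in $B$, so \eqref{min} gives $h+h<3m/5$,
again contrary to \eqref{opt}. Thus $A=\{a_1,a_2\}$, and both $\{a_1\}$ and
$\{a_2\}$ are bad.

Let $x$, $y$, $z$ be the numbers of edges of $H$ with exactly one, two, three
vertices in $B$, respectively. Then $h=x+y+z$ and $g(B)=x+2y+3z$. The edges
counted by $x$ contain $A$, so $q(A)\ge x$ and $g(a_1)\ge x$. Hence \eqref{min}
gives $2x<3m/5<3h/2$, and so
\begin{equation}\label{xsmall}
x<3(y+z).
\end{equation}

\paragraph{Step 3: sharing $C$ between $a_1$ and $a_2$.}
Let $X_1$ be a maximal bad subset of $C+a_1$ containing $a_1$. If $X_1=C+a_1$,
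put $X_2=\{a_2\}$. Otherwise pick $v\in C\setminus X_1$ and put
$X_2=(A\cup C)\setminus(X_1+v)$; this set is bad, because $B$ and $X_1+v$ are
good. In either case we have bad sets $X_1\ni a_1$ and $X_2\ni a_2$ that cover
all but at most one vertex of $A\cup C$.

An edge missing both $X_1$ and $X_2$ has at least two vertices in $B$ and none
in $A$, so there are at most $q(B)-y$ such edges. The $q(A)$ edges containing
$A$ meet both sets. Hence
\[
6m/5>d(X_1)+d(X_2)\ge m-\bigl(q(B)-y\bigr)+q(A),
\]
and so
\begin{equation}\label{key}
q(A)-q(B)+y<m/5.
\end{equation}

\paragraph{Step 4: the contradiction.}
If $|B|=2$, then $z=0$, and Step 3 with $A$ and $B$ interchanged gives
$q(B)-q(A)+x<m/5$. Adding this to \eqref{key} gives $h<2m/5$, contrary to
\eqref{opt}. So $|B|\ge3$. Adding \eqref{key} to the second inequality in
\eqref{min}, and using $q(A)\ge x$, we get $x+y+g(B)-g(b)<4m/5<2h$. Since
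$x+y+g(B)=2h+y+z$, it follows that
\begin{equation}\label{last}
g(b)>y+z\qquad\text{for every }b\in B.
\end{equation}

Of the edges counted by $x$, only $\{a_1,a_2,b\}$ can contain $b$. So
\eqref{last} says that, for every $b\in B$, the triple $\{a_1,a_2,b\}$ is an
edge and $b$ lies in all the edges counted by $y+z$. The first fact gives
$x=|B|\ge3$. The second gives $y+z\le1$, since at most one triple contains $B$.
This contradicts \eqref{xsmall} and proves Theorem~\ref{main}. \qed

\section{The weighted extension}\label{sec:weights}

To prove Theorem~\ref{weighted}, read ``number of edges'' as ``total weight of
edges'', both in Section~\ref{sec:proof} and below. Everything up to
\eqref{last} remains valid. So we have $A=\{a_1,a_2\}$ and $\ell:=|B|\ge3$. This
time we share $B$ among $a_1$, $a_2$ and $C$.

\paragraph{Any one vertex of $B$ makes $C$ good.}
For $b\in B$, \eqref{min} gives $2x<3m/5$ and
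\begin{equation}\label{bmin}
y+z+g(B)-g(b)<3m/5.
\end{equation}
Adding these yields $g(b)>3h-6m/5$. Hence
$d(C+b)=m-h+g(b)>2h-m/5>3m/5$.

\paragraph{Splitting $B$.}
Let $F$ be the set of edges counted by $y+z$. We claim that $B$ has a partition
into nonempty sets $B_1,B_2,B_3$ for which the number $s$ of edges of $F$
meeting only one of the three sets satisfies
\begin{equation}\label{split}
x\ge y+\tfrac32z+2s.
\end{equation}
Averaging \eqref{bmin} over $b$ and using $3m/5<3h/2$ gives
$(\ell+2)x>(3\ell-4)y+(5\ell-6)z$. With $\rho=(\ell-3)/(\ell+2)$, this implies
\[
x>y+\tfrac32z+2\rho(y+z).
\]
Split $B$ uniformly at random into three sets with sizes as equal as possible.
Two given vertices lie in the same set with probability $0$, $1/6$, $1/5$ for
$\ell=3,4,5$, and with probability at most $1/3$ for $\ell\ge6$. In every case
this is at most $\rho$. So some outcome has $s\le\rho(y+z)$, which proves the
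claim.

\paragraph{Two counts.}
Put $Y_{ij}=B_j+a_i$. If $j\ne k$, then $Y_{1j}$ and $Y_{2k}$ are not both good,
since they are disjoint and the remaining vertices form a good set. So, after
relabelling, one of the following holds:
\begin{enumerate}
\item[(i)] $Y_{11},Y_{12},Y_{13}$ are all bad;
\item[(ii)] $Y_{11},Y_{12},Y_{21},Y_{22}$ are all bad.
\end{enumerate}
Call an edge \emph{outer} if it meets $C$. From each side of $p(v)\ge g(v)$,
subtract the number of edges of $H$ counted by $p(v)$. For $v=a_i$, this shows
that at least $x$ outer edges meet $A$ in $a_i$ alone. For $v=b\in B$, it shows
that the number of outer edges meeting $B$ in $b$ alone is at least the number
of edges of $F$ containing $b$. Consequently at least $2y+3z$ outer edges meet
$B$, and at least $y+z-s$ outer edges meet $B_1\cup B_2$.

In case (i), consider $\sum_{j\le3}d(Y_{1j})$. The edges of $H$ contribute at
least $3x+2(y+z)-s$. An outer edge contributes at least $2$ for containing
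$a_1$, plus $1$ for meeting $B$, so the outer edges contribute at least
$2x+2y+3z$. By \eqref{split},
\[
\sum_{j\le3}d(Y_{1j})\ge5x+4y+5z-s\ge\tfrac92h>3\cdot\frac{3m}5,
\]
a contradiction.

In case (ii), consider $\sum_{i,j\le2}d(Y_{ij})$. Edges counted by $x$, $y$, $z$
contribute at least $4$, $3$, $2$, respectively, except that an edge of $F$
missing $B_1\cup B_2$ may contribute up to $2$ less. So $H$ contributes at least
$4x+3y+2z-2s$. An outer edge contributes at least $2$ for having exactly one
vertex in $A$, plus $1$ for meeting $B_1\cup B_2$, so the outer edges contribute
at least $4x+y+z-s$. By \eqref{split},
\[
\sum_{i,j\le2}d(Y_{ij})\ge8x+4y+3z-3s\ge6h>4\cdot\frac{3m}5,
\]
again a contradiction. This proves Theorem~\ref{weighted}. \qed

\begin{thebibliography}{9}

\bibitem{BRT}
B.~Bollob\'as, B.~Reed and A.~Thomason,
An extremal function for the achromatic number,
in \emph{Graph Structure Theory}, Contemp. Math. 147, Amer. Math. Soc., 1993.

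\bibitem{BS}
B.~Bollob\'as and A.~D.~Scott,
Judicious partitions of 3-uniform hypergraphs,
\emph{European J. Combin.} 21 (2000), 289--300.

\bibitem{H12}
J.~Haslegrave,
The Bollob\'as--Thomason conjecture for 3-uniform hypergraphs,
\emph{Combinatorica} 32 (2012), 451--471.
Preprint version: Judicious partitions of 3-uniform hypergraphs,
arXiv:0911.0563.

\bibitem{H14}
J.~Haslegrave,
Judicious partitions of uniform hypergraphs,
\emph{Combinatorica} 34 (2014), 561--572; arXiv:1701.05855.

\bibitem{LZ}
S.~Lin and Q.~Zeng,
Judicious $r$-partitions of $r$-uniform hypergraphs,
arXiv:2611.13660 (2026).

\bibitem{MY}
J.~Ma and X.~Yu,
Partitioning 3-uniform hypergraphs,
\emph{J. Combin. Theory Ser. B} 102 (2012), 212--232.

\bibitem{ST}
H.~Spink and M.~Tiba,
Judiciously 3-partitioning 3-uniform hypergraphs,
\emph{Random Structures Algorithms} 56 (2020); arXiv:1810.01731.

\end{thebibliography}

\end{document}
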